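\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\ubar}{\bar u}
\newcommand{\vbar}{\bar v}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\coo}{\mathrm{c}_{00}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}

\title[Coarse rigidity for Tsirelson's space]{A short proof of the coarse
rigidity theorem for Tsirelson's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Lancien and Schlumprecht proved that if a Banach space $X$ coarsely
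embeds into Tsirelson's original space $T^*$, or if its unit ball uniformly
embeds into $T^*$, then $X$ is reflexive and each of its spreading models is
isomorphic to $\co$. We obtain both conclusions, under either hypothesis, from
one inequality in $X^{**}$. The proof uses ultrafilter limits and the theorems
of Banach--Alaoglu and Goldstine. It needs no Ramsey theory, no structure theory
of spreading models, and neither James' criterion for reflexivity nor
Rosenthal's $\ell_1$ theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A coarse embedding retains very little of the geometry of a Banach space. For
instance, $\ell_1$ coarsely embeds into $\ell_2$, so even reflexivity need not
pass from the target to the domain. Yu's work on the coarse Baum--Connes
conjecture \cite{Yu} drew attention to coarse embeddings into Hilbert space, and
for some time it was unknown whether $\ell_2$ itself coarsely embeds into every
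infinite dimensional Banach space. Baudier, Lancien and Schlumprecht \cite{BLS}
showed that it does not, by proving a rigidity theorem for the space $T^*$
constructed by Tsirelson \cite{Ts}.

\medskip

Their proof starts from a concentration inequality for $T^*$-valued Lipschitz
maps on the Hamming graphs, modelled on one of Kalton and Randrianarivony
\cite{KR}. Two separate arguments then lead to the two conclusions. Reflexivity
is obtained, as in \cite{BKL}, by testing the inequality on a sequence supplied
by James' criterion. For spreading models, Rosenthal's theorem is used to pass to
weakly null sequences. The Hamming graphs are then embedded along such a
sequence, by means of basic subsequences, unconditionality, and a criterion for
a spreading model to be $\co$. Each argument is given once for coarse embeddings
and once for uniform embeddings.

\medskip

The coarse statement was extended in \cite{BLMS} to all reflexive
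asymptotic-$\co$ targets, with the help of a theorem of Freeman, Odell, Sar\i\
and Zheng \cite{FOSZ} on asymptotic models. Jackson, Krause and Sar\i\ \cite{JKS}
reproved this extension from a general linearization theorem stated in terms of
filters; their argument also relies on James' criterion and on \cite{FOSZ}.
A textbook account, organized around the Johnson and Hamming graphs, is given in
\cite[Chapters 9 and 10]{BL}.

\subsection{Main results}
The purpose of this note is to give a short and self-contained proof of the main
theorem of \cite{BLS}. Notation is explained in Section \ref{S:2}.

\begin{thmA}[Baudier--Lancien--Schlumprecht]
Suppose that an infinite dimensional Banach space $X$ admits a coarse embedding
into $T^*$, or that $B_X$ admits a uniform embedding into $T^*$. Then $X$ is
reflexive, and every spreading model of $X$ is isomorphic to $\co$.
\end{thmA}

Instead of extracting special sequences from $X$, we take arbitrary ultrafilters
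on its unit ball and compare a sum of vectors with its weak$^*$ limit.

\begin{thmB}
Under either hypothesis of Theorem A there is $C>0$ with the following property.
Let $k\in\bn$, let $\cU_1,\dots,\cU_k$ be ultrafilters on $B_X$, and let
$z_1,\dots,z_k\in X^{**}$ be their weak$^*$ limits. Then, with
$\cU=\cU_1\otimes\dots\otimes\cU_k$,
\begin{equation}\label{E:main}
\lim_{\ubar,\cU}\Big\|\sum_{i=1}^k(u_i-z_i)\Big\|
\le\max\Big\{C,\ \frac12\lim_{\ubar,\cU}\Big\|\sum_{i=1}^k u_i\Big\|\Big\}.
\end{equation}
\end{thmB}

The two parts of Theorem A correspond to two special cases of \eqref{E:main}.
When all the $z_i$ equal a given $z\in B_{X^{**}}$, division by a large $k$ gives
$\dist(z,X)\le\frac12$, and this forces $X^{**}=X$. When all the $z_i$ vanish,
the same limit appears on both sides, and we are left with the upper
$\co$-estimate
\begin{equation}\label{E:upper}
\lim_{\ubar,\cU}\Big\|\sum_{i=1}^k u_i\Big\|\le C
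\qquad\text{for weakly null $\cU_1,\dots,\cU_k$ on $B_X$.}
\end{equation}

\medskip

Theorem B is proved by showing that a set of small diameter contains almost all
the sums $u_1+\dots+u_k$, and then taking its weak$^*$ closure. That set comes
from Lemma \ref{L:conc}, which is the concentration inequality of \cite{BLS} in
ultrafilter form. The gliding hump behind the lemma is theirs (see also
\cite{KR,JKS}); we prove it in full, and ultrafilters only serve to remove the
diagonal extractions. Three further ideas go back to Kalton's work on property
$\mathcal Q$ \cite{Ka}: iterated weak limits along an ultrafilter, a common
treatment of the two kinds of embedding, and estimates involving the distance
from a weak$^*$ cluster point to $X$. The simplification offered here lies in
\eqref{E:main}, which replaces the four separate arguments of \cite{BLS} and the
linear theory on which they depend.

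\medskip

Theorems A and B are proved in Section \ref{S:3}. In Section \ref{S:4}, which is
not needed for Theorem A, we show that the method also yields the extension in
\cite{BLMS} without appeal to \cite{FOSZ}.

\section{Preliminaries}\label{S:2}

Banach spaces are real and not necessarily separable. We write $B_X$ for the
closed unit ball of $X$ and regard $X$ as a subspace of $X^{**}$.

\subsection{Nonlinear embeddings}
For a map $f$ between subsets of Banach spaces, put
\begin{align*}
\rho_f(t)&=\inf\{\|f(x)-f(x')\|:\|x-x'\|\ge t\},\\
\omega_f(t)&=\sup\{\|f(x)-f(x')\|:\|x-x'\|\le t\}.
\end{align*}
We call $f$ a \emph{coarse embedding} if $\omega_f$ is finite and
$\rho_f(t)\to\infty$ as $t\to\infty$. We call it a \emph{uniform embedding} if
$\rho_f$ is positive on $(0,\infty)$ and $\omega_f(t)\to0$ as $t\to0$. The
hypotheses of Theorem A are used only through the following normalization.

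\begin{lem}\label{L:scales}
Under either hypothesis of Theorem A there are $\delta>0$ and
$g\colon X\to T^*$ such that
\begin{enumerate}
\item[(a)] $\|g(x)-g(x')\|\le1$ if $x,x'\in X$ and $\|x-x'\|\le\delta$;
\item[(b)] $\|g(x)-g(x')\|\ge5$ if $x,x'\in B_X$ and $\|x-x'\|\ge\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a coarse embedding $f\colon X\to T^*$, choose $L>\omega_f(1)$ and then
$R>0$ with $\rho_f(R/2)\ge5L$. Take $g(x)=f(Rx)/L$ and $\delta=1/R$.

Given a uniform embedding $f\colon B_X\to T^*$, choose $\lambda>0$ with
$\lambda\rho_f(\frac12)\ge5$ and then $\delta>0$ with
$\lambda\omega_f(2\delta)\le1$. Take $g=\lambda f\circ\pi$, where
$\pi(x)=x/\max\{1,\|x\|\}$ is the radial retraction onto $B_X$, which is
$2$-Lipschitz.
\end{proof}

\subsection{Ultrafilters}
A condition holds for \emph{$\cU$-almost all} points if the set where it holds
belongs to the ultrafilter $\cU$. Principal ultrafilters are allowed. By the
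Banach--Alaoglu theorem, a bounded $X$-valued map has a weak$^*$ limit in
$X^{**}$ along any ultrafilter; for reflexive $X$ this is a weak limit in $X$.
Closed balls are weak$^*$ closed, so norm bounds pass to these limits. The limit
of an ultrafilter on $B_X$ means the limit of the identity map.

Let $\cU_1,\dots,\cU_k$ be ultrafilters on a set $I$, and write
$\ubar=(u_1,\dots,u_k)$ for the points of $I^k$. The \emph{product}
$\cU=\cU_1\otimes\dots\otimes\cU_k$ is the ultrafilter on $I^k$ for which
\[
\lim_{\ubar,\cU}h(\ubar)=\lim_{u_1,\cU_1}\cdots\lim_{u_k,\cU_k}h(u_1,\dots,u_k)
\]
for all bounded $h\colon I^k\to\br$. Its members are the sets whose indicator
functions have iterated limit $1$. In particular, a condition on
$(u_1,\dots,u_j)$ holds for $\cU$-almost all $\ubar$ as soon as it holds, for
each fixed $(u_1,\dots,u_{j-1})$, for $\cU_j$-almost all $u_j$.

\subsection{Spreading models}
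Only the definition \cite{BS} is needed. Let $(e_i)$ be the unit vector basis of
$\coo$. Let $(x_n)$ be a bounded sequence in $X$ with no norm convergent
subsequence, and suppose that the limit
\[
\|a\|_E=\lim_{\substack{n_1<\dots<n_k\\ n_1\to\infty}}
\Big\|\sum_{i=1}^k a_ix_{n_i}\Big\|
\]
exists for every $a=\sum_{i=1}^ka_ie_i\in\coo$. This formula defines a norm, and
the completion $E$ of $\coo$ is a \emph{spreading model} of $X$. The sequence
$(x_n)$ is not assumed to be basic or weakly null. Clearly $\|a\|_E$ is unchanged
when $(e_i)$ is replaced by a subsequence.

\subsection{Tsirelson's space}
The space $T^*$ is reflexive and has a $1$-unconditional basis \cite{Ts,FJ}. We
denote by $P_r$ the projection onto the first $r$ coordinates. The only other
property we use is the one built into the construction: if
$k\le r_0<r_1<\dots<r_k$, then
\begin{equation}\label{E:T}
\Big\|\sum_{j=1}^k b_j\Big\|\le2
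\quad\text{whenever each $b_j\in B_{T^*}$ is supported in $(r_{j-1},r_j]$.}
\end{equation}
Indeed, let $\xi$ belong to the predual $T$, and let $\xi_j$ be its restriction
to $(r_{j-1},r_j]$. The Figiel--Johnson formula for the norm of $T$ \cite{FJ}
gives $\sum_j\|\xi_j\|\le2\|\xi\|$, and hence
$\sum_jb_j(\xi)=\sum_jb_j(\xi_j)\le2\|\xi\|$.

\section{Concentration and rigidity}\label{S:3}

\begin{lem}[Concentration]\label{L:conc}
Let $\cU=\cU_1\otimes\dots\otimes\cU_k$ be a product of ultrafilters on a set
$I$. Suppose that $F\colon I^k\to T^*$ changes by at most $1$ in norm when any
one variable is changed. Then there is $y\in T^*$ such that
$\lim_{\ubar,\cU}\|F(\ubar)-y\|\le2$.
\end{lem}

\begin{proof}
The range of $F$ has diameter at most $k$, and $T^*$ is reflexive. So we may put
$F_k=F$ and, for $j=k,\dots,1$,
\[
F_{j-1}(u_1,\dots,u_{j-1})=\text{weak-}\!\lim_{u_j,\cU_j}F_j(u_1,\dots,u_j).
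\]
Let $y=F_0$ and $d_j=F_j-F_{j-1}$, so that $F-y=d_1+\dots+d_k$. Since norm bounds
pass to weak limits, each $F_j$ changes by at most $1$ when one variable is
changed, and therefore $\|d_j\|\le1$. Moreover, $d_j$ depends only on
$u_1,\dots,u_j$, and it tends weakly to $0$ as $u_j$ runs along $\cU_j$.

Fix $\vep>0$. Put $r_0=k$ and choose successively integers $r_j>r_{j-1}$,
depending only on $u_1,\dots,u_j$, with $\|d_j-P_{r_j}d_j\|\le\vep$. The vectors
$b_j=(P_{r_j}-P_{r_{j-1}})d_j$ lie in $B_{T^*}$, so $\|\sum_jb_j\|\le2$ by
\eqref{E:T}. The operator $P_{r_{j-1}}$ has finite rank and does not depend on
$u_j$. Hence, for fixed $u_1,\dots,u_{j-1}$, we have
$\|P_{r_{j-1}}d_j\|\le\vep$ for $\cU_j$-almost all $u_j$. Thus for $\cU$-almost
all $\ubar$ we have $\|d_j-b_j\|\le2\vep$ for every $j$, and so
$\|F(\ubar)-y\|\le2+2k\vep$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $g$ and $\delta$ from Lemma \ref{L:scales}, and let $C=1/\delta$. Write
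$s(\ubar)=u_1+\dots+u_k$, and fix any
\[
t>\max\Big\{2C,\ \lim_{\ubar,\cU}\|s(\ubar)\|\Big\}.
\]
Changing one variable moves $s(\ubar)/t$ by at most $2/t<\delta$. By (a), Lemma
\ref{L:conc} applies to $F(\ubar)=g(s(\ubar)/t)$. So for some $y\in T^*$ the set
\[
A=\big\{\ubar\in (B_X)^k:\ \|s(\ubar)\|\le t,\ \|F(\ubar)-y\|<\tfrac52\big\}
\]
belongs to $\cU$. By (b),
\[
\|s(\ubar)-s(\vbar)\|\le t/2\qquad\text{for all }\ubar,\vbar\in A.
\]
As $\vbar$ runs along $\cU$, the sum $s(\vbar)$ tends weak$^*$ to
$z_1+\dots+z_k$. Therefore $\|s(\ubar)-\sum_iz_i\|\le t/2$ for all $\ubar\in A$.
Taking the limit along $\cU$, and then the infimum over $t$, gives
\eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Theorem A]
\textbf{Reflexivity.} Let $z\in B_{X^{**}}$. By Goldstine's theorem, $z$ is the
weak$^*$ limit of an ultrafilter on $B_X$. Apply \eqref{E:main} to $k\ge2C$
copies of this ultrafilter and divide by $k$. We get
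\[
\dist(z,X)\le\lim_{\ubar,\cU}\Big\|\frac1k\sum_{i=1}^ku_i-z\Big\|\le\frac12.
\]
So the quotient map $X^{**}\to X^{**}/X$ has norm at most $\frac12$. A quotient
map onto a nonzero space has norm $1$, and hence $X^{**}=X$.

\medskip\noindent
\textbf{Spreading models.} Let $(x_n)$ generate a spreading model $E$. After
rescaling we may assume that $\|x_n\|\le\frac12$. Let $\cV$ be a nonprincipal
ultrafilter on $\bn$, and let $x\in X$ be the weak limit of $(x_n)$ along $\cV$.
For $a=\sum_{i=1}^ka_ie_i\in\coo$ put $\sigma(a)=\sum_ia_i$. If
$\|a\|_\infty\le1$, the images of $\cV$ under the maps $n\mapsto a_i(x_n-x)$ are
weakly null ultrafilters on $B_X$, so \eqref{E:upper} gives
\[
\lim_{n_1,\cV}\cdots\lim_{n_k,\cV}
\Big\|\sum_{i=1}^ka_ix_{n_i}-\sigma(a)x\Big\|\le C.
\]
By the triangle inequality and homogeneity,
\begin{equation}\label{E:sm1}
\big|\,\|a\|_E-|\sigma(a)|\,\|x\|\,\big|\le C\|a\|_\infty
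\qquad(a\in\coo).
\end{equation}
Next, fix $j$ and put $w=\sum_{i<j}a_ie_i+\sum_{i>j}a_ie_{i+1}$. Both $w+a_je_j$
and $w+a_je_{j+1}$ have norm $\|a\|_E$. Subtracting them and maximizing over $j$,
we obtain
\begin{equation}\label{E:sm2}
\|e_1-e_2\|_E\,\|a\|_\infty\le2\|a\|_E .
\end{equation}
By \eqref{E:sm1} and \eqref{E:sm2}, $\|a\|_E$ is equivalent to
$\max\{|\sigma(a)|\,\|x\|,\|a\|_\infty\}$. In other words,
\[
Ja=(\sigma(a)\|x\|,a_1,a_2,\dots)
\]
extends to an isomorphism of $E$ onto a closed subspace of $\co$. If $x=0$, this
subspace consists of all vectors with first coordinate zero. If $x\ne0$, it
contains $\lim_nJ(\frac1n\sum_{i\le n}e_i)=(\|x\|,0,0,\dots)$, hence every unit
vector, and so it is all of $\co$. In both cases $E$ is isomorphic to $\co$.
\end{proof}

\section{Final comments}\label{S:4}

Let $\cof(X)$ be the set of closed subspaces of finite codimension in $X$. We use
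the definition of an \emph{asymptotic-$\co$} space \cite{MMT} in the following
form: there is a constant $K$ such that for every $k$
\begin{multline}\label{E:game}
\exists X_1\in\cof(X)\ \forall u_1\in B_{X_1}\ \cdots\
\exists X_k\in\cof(X)\ \forall u_k\in B_{X_k}:\\
\|u_1+\dots+u_k\|\le K.
\end{multline}
The coarse case of the next statement is \cite[Theorem A]{BLMS}. The second step
of our proof takes the place of \cite[Theorem 4.6]{FOSZ}. It can be viewed as an
ultrafilter version of the passage from trees to arrays made there, and the
operation it uses is the convolution of types of Krivine and Maurey \cite{KM}.

\begin{thm}
Let $Y$ be reflexive and asymptotic-$\co$. If $X$ coarsely embeds into $Y$, or
$B_X$ uniformly embeds into $Y$, then $X$ is reflexive and asymptotic-$\co$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Lemma \ref{L:conc} holds for $Y$, with $2$ replaced by the
constant $K$ of $Y$; only the choice of the $b_j$ changes. Let $Y_j\in\cof(Y)$ be
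the subspace that \eqref{E:game} provides after $b_1,\dots,b_{j-1}$. Choose
$b_j\in B_{Y_j}$, depending only on $u_1,\dots,u_j$, with
$\|d_j-b_j\|\le\dist(d_j,B_{Y_j})+\vep$. Then $\|\sum_jb_j\|\le K$. Since $Y_j$
has finite codimension and does not depend on $u_j$, the quantity
$\dist(d_j,B_{Y_j})\le2\dist(d_j,Y_j)$ tends to $0$ along $\cU_j$, as required.
Replacing $5$ by $2K+1$ in Lemma \ref{L:scales} and in the proof of Theorem B, we
obtain \eqref{E:main}. Hence $X$ is reflexive and satisfies \eqref{E:upper}.

\medskip\noindent
\textbf{Step 2.} We show that \eqref{E:upper} implies \eqref{E:game}. For a
convex $1$-Lipschitz function $\varphi\colon X\to\br$ and a weakly null
ultrafilter $\cW$ on a bounded subset of $X$, put
$(\cW\varphi)(x)=\lim_{u,\cW}\varphi(x+u)$. This function is again convex and
$1$-Lipschitz, and it depends monotonically on $\varphi$. Also
$\cW\varphi\ge\varphi$, because $\varphi$ is weakly lower semicontinuous.

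Let $\cN$ be the set of weakly null ultrafilters on $B_X$. For each nonempty
finite set $S=\{\cU_1,\dots,\cU_m\}\subset\cN$, enumerated in any way, let
$\cV_S$ be the image of $\cU_1\otimes\dots\otimes\cU_m$ under the sum map. It is
weakly null, it contains $2CB_X$ by \eqref{E:upper}, and
\[
\cV_S\varphi=\cU_1\cdots\cU_m\varphi\ge\cU_j\varphi\qquad(1\le j\le m).
\]
Order the sets $S$ by inclusion, and let $\cV$ be a cluster point of the net
$(\cV_S)$ in the compact space of ultrafilters on $2CB_X$. The limit of a bounded
real function depends continuously on the ultrafilter. So $\cV$ is weakly null,
and $\cV\varphi\ge\cW\varphi$ for all $\cW\in\cN$ and all $\varphi$ as above.

Given $k$, put $\varphi_k=\|\cdot\|$ and $\varphi_{j-1}=\cV\varphi_j$. Rescaling
\eqref{E:upper} gives $\varphi_0(0)\le2C^2$. For every $x\in X$ and $1\le j\le k$
there is $Z\in\cof(X)$ such that
\[
\varphi_j(x+u)\le\varphi_{j-1}(x)+1/k\qquad\text{for all }u\in B_Z.
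\]
Otherwise the set of $u\in B_X$ violating this inequality would meet every weak
neighbourhood of $0$. It would then belong to some $\cW\in\cN$, and we would have
$(\cW\varphi_j)(x)>(\cV\varphi_j)(x)$. Taking for $X_j$ the subspace $Z$
associated with $x=u_1+\dots+u_{j-1}$, we obtain \eqref{E:game} with constant
$2C^2+1$.
\end{proof}

\end{document}
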